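\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of local well-posedness in Besov spaces for an integrable
two-component peakon system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yan, Qiao and Yin that the cubic
two-component Camassa-Holm system of Xia and Qiao is locally well-posed in the
Besov spaces $B^s_{p,r}$. Along characteristics the system becomes an ordinary
differential equation made of products, exponentials and fixed bounded operators,
to which Picard's theorem applies. The proof needs no transport theory in Besov
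spaces and covers every $s>\frac1p$, as well as $s=\frac1p>0$ with $r=1$. Blow-up
criteria follow from the same equation.
\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\[
m_t+um_x+2u_xm+bu_x=0,\quad m=u-u_{xx},
\]
is an integrable model of shallow water waves, known for its peaked solitons and
its breaking waves. Danchin \cite{D} solved its Cauchy problem in Besov spaces by
means of linear transport estimates. His scheme has become the standard one for
related models, such as the modified CH equation
\[
m_t+\big((u^2-u_x^2)m\big)_x+bu_x=0,\quad m=u-u_{xx}.
\]

Both equations are reductions, for $v=2$ and $v=2u$ respectively, of an integrable
two-component system due to Xia and Qiao \cite{XQ}. Its Cauchy problem on the line
reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}
m_t+(am)_x=wm-bu_x,\\
n_t+(an)_x=-wn-bv_x,\\
(m,n)|_{t=0}=(m_0,n_0),
\end{array}\right.
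\end{equation}
where $b\in\R$, $u=(1-\partial_x^2)^{-1}m$, $v=(1-\partial_x^2)^{-1}n$ and
\[
a\triangleq\tfrac12(uv-u_xv_x),\qquad w\triangleq\tfrac12(uv_x-u_xv).
\]
The equations are understood in the sense of distributions. Since
$a_x=\frac12(u_xn+v_xm)$, the Leibniz rule turns them into the transport form used
in \cite{YQY}.

Yan, Qiao and Yin \cite[Theorem 3.2]{YQY} proved that System (\ref{sys}) is locally
well-posed in $B^s_{p,r}\times B^s_{p,r}$ for $1\le p,r\le\infty$ and
$s>\max(1-\frac1p,\frac1p,\frac12)$, $s\ne1+\frac1p$. They solve a sequence of linear
transport equations, bound it in $B^s_{p,r}$, and prove convergence and uniqueness in
$B^{s-1}_{p,r}$. This requires the transport theory in Besov spaces, product laws of
negative order, and a separate argument at $s=2+\frac1p$. For continuous dependence
in the top norm they appeal to a viscous approximation. With the same iteration,
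Zhang and Yin \cite{ZY} obtained existence and uniqueness, also at $s=1+\frac1p$, for
a family of systems containing the case $b=0$. Continuous dependence for quasilinear
equations can now be drawn from an abstract theorem \cite{ABITZ}, which still takes
the a priori and difference estimates as input.

The aim of this paper is to prove the whole theorem without those tools (see
Theorem \ref{main} below). Let $q=x+\eta$ be the flow of $a$, and let
$\mu=(m\circ q)q_x$. The proof rests on the identity
\begin{equation}\label{key}
(u\pm u_x)\circ q=e^{\pm\eta}\,(1\mp\partial_x)^{-1}\big(e^{\mp\eta}\mu\big).
\end{equation}
Its right-hand side contains neither a composition with $q$ nor a kernel depending
on the solution. The system thus becomes an ordinary differential equation which is
locally Lipschitz just because $B^s_{p,r}$ is an algebra. One lemma on changes of
variable takes us back to $(m,n)$, and gives continuous dependence together with
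existence. No index is exceptional, so we obtain the larger range
\begin{equation}\label{range}
s>\tfrac1p,\qquad\text{or}\qquad s=\tfrac1p>0\ \text{ and }\ r=1.
\end{equation}

The strategy of solving an ordinary differential equation for the flow and then
using the continuity of composition goes back to Ebin and Marsden \cite{EM}; see
\cite{LP} for CH and \cite{IKT} for composition in Sobolev spaces. The device behind
(\ref{key}), splitting the kernel into exponential factors and one-sided
convolutions, was used for CH by Holden and Raynaud \cite{HR}. Closest to this paper
are the Lagrangian treatments of the modified CH equation by Gao and Liu \cite{GL}
and of another cubic two-component system by Karlsen and Rybalko \cite{KR}. The
latter works in $C^k\cap W^{k,1}$, by kernel estimates and induction on $k$, and
derives uniqueness from the weak formulation, as we do. Ye, Yin and Guo \cite{YYG}
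used Lagrangian coordinates for CH type equations in critical Besov spaces. The
quantity $\mu$ already appears in the blow-up analysis of \cite{YQY}. Our
contribution is to run the Lagrangian argument directly in the algebra $B^s_{p,r}$,
for all indices at once.

Section 2 collects four textbook properties of Besov spaces and proves the lemma on
changes of variable. Section 3 proves local well-posedness. Section 4, which is not
needed for that proof, derives blow-up criteria from the same ordinary differential
equation.

\section{Preliminaries}

We fix $1\le p,r\le\infty$. All function spaces are over $\R$. We write $C_b$ for the
bounded continuous functions and $C_b^1\triangleq\{f\in C_b: f_x\in C_b\}$.

\begin{definition}
Let $\Delta_j$, $j\ge-1$, be the nonhomogeneous Littlewood-Paley blocks and
$S_j\triangleq\sum_{k<j}\Delta_k$. The space $B^\sigma\triangleq B^\sigma_{p,r}$ consists
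of the tempered distributions with
\[
\|f\|_{B^\sigma}\triangleq\big\|(2^{j\sigma}\|\Delta_jf\|_{L^p})_{j\ge-1}\big\|_{l^r}<\infty.
\]
For $T>0$ we put
\[
E^s_{p,r}(T)\triangleq
\begin{cases}
C([0,T];B^s)\cap C^1([0,T];B^{s-1}),& r<\infty,\\
L^\infty([0,T];B^s)\cap \mathrm{Lip}([0,T];B^{s-1}),& r=\infty,
\end{cases}
\]
where, as usual in this setting, $L^\infty$ means that the $B^s$ norm is bounded.
\end{definition}

The operators $K_\pm\triangleq(1\mp\partial_x)^{-1}$ act on bounded functions by
\begin{equation}\label{K}
K_+f(x)=\int_x^\infty e^{x-y}f(y)\,dy,\qquad
K_-f(x)=\int_{-\infty}^x e^{y-x}f(y)\,dy,
\end{equation}
and are bounded from $C_b$ to $C_b^1$.

\begin{proposition}\label{facts}
{\rm(\cite[Chapter 2]{BCD} and \cite[Theorem 6.4.5]{BL})}\\
(1) The operators $K_\pm:B^\sigma\to B^{\sigma+1}$ and
$\partial_x:B^{\sigma+1}\to B^\sigma$ are bounded. Hence $\|f\|_{B^{\sigma+1}}$ is
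equivalent to $\|f\|_{B^\sigma}+\|f_x\|_{B^\sigma}$.\\
(2) If $s$ satisfies (\ref{range}), then $B^s\hookrightarrow C_b$ and
$\|fg\|_{B^s}\le C\|f\|_{B^s}\|g\|_{B^s}$.\\
(3) If $f\in B^s$, then $S_jf$ lies in every $B^\sigma$, and $S_jf\to f$ in $B^{s'}$
for all $s'<s$, and also for $s'=s$ when $r<\infty$.\\
(4) Let $\sigma_0<\sigma_1$ and $X_i=B^{\sigma_i}$; we also allow $X_i=L^p$ if
$\sigma_i=0$, and $X_i=W^{1,p}$ if $\sigma_i=1$. Let $0<\theta<1$ and
$\sigma=(1-\theta)\sigma_0+\theta\sigma_1$. Then $X_1\hookrightarrow X_0$ and
$B^\sigma=(X_0,X_1)_{\theta,r}$. In particular, a linear operator of norm at most $N$
on $X_0$ and on $X_1$ has norm at most $CN$ on $B^\sigma$, and
$\|f\|_{B^\sigma}\le C\|f\|_{X_0}^{1-\theta}\|f\|_{X_1}^\theta$.
\end{proposition}

The endpoints $L^p$ and $W^{1,p}$ are allowed in (4) for every $p$ because
$B^k_{p,1}\hookrightarrow W^{k,p}\hookrightarrow B^k_{p,\infty}$.

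From now on $s$ satisfies (\ref{range}). We take $s'=s$ if $r<\infty$, and any
$s'\in(\frac1p,s)$ if $r=\infty$. Given $\eta$, we always write $q=x+\eta$.

\begin{lemma}\label{change}
Let $D\subset B^{s+1}$ and $C_0>0$ be such that
\begin{equation}\label{D}
\|\eta_x\|_{L^\infty}\le\tfrac12,\qquad \|f/q_x\|_{B^s}\le C_0\|f\|_{B^s}
\qquad\text{for all }\eta\in D,\ f\in B^s.
\end{equation}
Then $P(\eta,f)\triangleq(f/q_x)\circ q^{-1}$ satisfies
$\|P(\eta,f)\|_{B^s}\le C\|f\|_{B^s}$ for $\eta\in D$, and $P$ is continuous from
$D\times B^s$ to $B^{s'}$.
\end{lemma}

\begin{proof}
Division by $q_x$ is the inverse of a multiplication operator on $B^s$ which depends
continuously on $\eta$, so it also depends continuously on $\eta\in D$. It therefore
suffices to prove both assertions for $Q_\eta f\triangleq f\circ q^{-1}$. All bounds
below are uniform in $\eta\in D$.

{\it Boundedness.} Since $\frac12\le q_x\le\frac32$ and
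\begin{equation}\label{chain}
(Q_\eta f)_x=Q_\eta(f_x/q_x),\qquad f\in W^{1,p},
\end{equation}
the operator $Q_\eta$ is bounded on $L^p$ and $W^{1,p}$, hence by interpolation on
$B^\sigma$ for $0<\sigma<1$. Division by $q_x$ is bounded on $L^p$ and $B^s$, hence on
$B^\sigma$ for $0<\sigma\le s$. For these $\sigma$, (\ref{chain}) and Proposition
\ref{facts} (1) show that if $Q_\eta$ is bounded on $B^\sigma$, then it is bounded on
$B^{\sigma+1}$. Thus $Q_\eta$ is bounded on $B^\sigma$ for every noninteger
$\sigma\in(0,s+1)$, and by interpolation for every $\sigma\in(0,s+1)$.

{\it Continuity.} Fix $\sigma$ with $\max(1,s)<\sigma<s+1$, and let $g\in B^\sigma$.
For $\eta,\zeta\in D$, the inverses of $x+\eta$ and $x+\zeta$ differ by at most
$h\triangleq2\|\eta-\zeta\|_{L^\infty}$. Hence
\[
|Q_\eta g-Q_\zeta g|\le Q_\zeta\big(\mathbf 1_{[-h,h]}*|g_x|\big),\qquad\text{so}\qquad
\|Q_\eta g-Q_\zeta g\|_{L^p}\le Ch\|g_x\|_{L^p}.
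\]
Interpolating with the bound in $B^\sigma$, we see that $\eta\mapsto Q_\eta g$ is
continuous into $B^s$. If $f\in B^s$, then $Q_\eta S_jf\to Q_\eta f$ in $B^{s'}$
uniformly in $\eta$, so $\eta\mapsto Q_\eta f$ is continuous into $B^{s'}$. As the
operators $Q_\eta$ are uniformly bounded, the continuity is joint in $(\eta,f)$.
\end{proof}

\section{Local well-posedness}

We begin with the ordinary differential equation. For $Z=(\eta,\mu,\nu)$, set
\[
U_\pm\triangleq e^{\pm\eta}K_\pm(e^{\mp\eta}\mu),\qquad
V_\pm\triangleq e^{\pm\eta}K_\pm(e^{\mp\eta}\nu),
\]
\[
A\triangleq\tfrac14(U_-V_++U_+V_-),\qquad W\triangleq\tfrac14(U_-V_+-U_+V_-),
\]
\[
F(Z)\triangleq\Big(A,\ \ W\mu-\tfrac b2(U_++U_-)_x,\ \ -W\nu-\tfrac b2(V_++V_-)_x\Big),
\]
and consider
\begin{equation}\label{ode}
Z_t=F(Z),\qquad Z(0)=(0,m_0,n_0).
\end{equation}
We shall use (\ref{ode}) in $Y\triangleq B^{s+1}\times B^s\times B^s$ for existence, and
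in the larger space $Y_0\triangleq C_b^1\times C_b\times C_b$ for uniqueness.

\begin{lemma}\label{lip}
The maps $F:Y\to Y$ and $F:Y_0\to Y_0$ are Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Let $(X,X^1)$ be $(B^s,B^{s+1})$ or $(C_b,C_b^1)$. Both spaces are Banach algebras,
$X^1\hookrightarrow X$, and $K_\pm:X\to X^1$ and $\partial_x:X^1\to X$ are bounded. The
maps $\eta\mapsto e^{\pm\eta}-1=\sum_{k\ge1}(\pm\eta)^k/k!$ are Lipschitz on bounded
sets of $X^1$. This property is preserved by sums, products and bounded linear
operators. So $U_\pm$, $V_\pm$, $A$ and $W$ have it as maps into $X^1$, and the last
two components of $F$ have it as maps into $X$.
\end{proof}

The next lemma connects (\ref{ode}) with System (\ref{sys}) in both directions. Here
$f\circ q$ stands for $f(t,q(t,x))$.

\begin{lemma}\label{equiv}
Let $q=x+\eta$ be of class $C^1$ on $[0,T]\times\R$, with $q_x>0$ and $\eta,\eta_x$
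bounded. Let $m,n$ be bounded and continuous on $[0,T]\times\R$, and put
$\mu=(m\circ q)q_x$, $\nu=(n\circ q)q_x$ and $Z=(\eta,\mu,\nu)$. If $f_1,f_2$ denote the
right-hand sides of the two equations in (\ref{sys}), then
\begin{equation}\label{dict}
F(Z)=\big(a\circ q,\ (f_1\circ q)q_x,\ (f_2\circ q)q_x\big).
\end{equation}
If moreover $q_t=a\circ q$, then these two equations hold if and only if $Z_t=F(Z)$,
both in the sense of distributions.
\end{lemma}

\begin{proof}
We have $u\pm u_x=K_\pm m$. Substituting $y=q(z)$ in (\ref{K}) gives
\[
(u\pm u_x)(q(x))=\int_{\pm(z-x)>0}e^{\pm\eta(x)}e^{\pm(x-z)}e^{\mp\eta(z)}\mu(z)\,dz=U_\pm(x),
\]
and likewise $(v\pm v_x)\circ q=V_\pm$. Hence $A=a\circ q$, $W=w\circ q$,
$\frac12(U_++U_-)_x=(u_x\circ q)q_x$ and $\frac12(V_++V_-)_x=(v_x\circ q)q_x$. This is
(\ref{dict}).

The map $\psi\mapsto\varphi=\psi\circ q$ is a bijection of $C_c^1((0,T)\times\R)$. If
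$q_t=a\circ q$, then $\varphi_t=(\psi_t+a\psi_x)\circ q$, and the same substitution
gives
\[
\iint\big[m(\psi_t+a\psi_x)+f_1\psi\big]\,dx\,dt
=\iint\big[\mu\varphi_t+(f_1\circ q)q_x\,\varphi\big]\,dx\,dt.
\]
So $m_t+(am)_x=f_1$ if and only if $\mu_t=(f_1\circ q)q_x$. The same holds for $n$,
$\nu$ and $f_2$.
\end{proof}

We can now prove the main result, which contains \cite[Theorem 3.2]{YQY}.

\begin{theorem}\label{main}
Let $b\in\R$ and $1\le p,r\le\infty$, and let $s$ satisfy (\ref{range}). For every
$R>0$ there is $T>0$ such that, whenever $\|m_0\|_{B^s}+\|n_0\|_{B^s}\le R$, System
(\ref{sys}) has a unique solution $(m,n)\in E^s_{p,r}(T)\times E^s_{p,r}(T)$. The map
$(m_0,n_0)\mapsto(m,n)$ is continuous from this ball of $B^s\times B^s$ into
\[
C([0,T];B^{s'}\times B^{s'})\cap C^1([0,T];B^{s'-1}\times B^{s'-1}),
\]
with $s'=s$ if $r<\infty$, and with any $s'<s$ if $r=\infty$. Uniqueness holds even
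among solutions that are merely bounded and continuous on $[0,T]\times\R$.
\end{theorem}

\begin{proof}
When $r=\infty$ it suffices, by embedding, to treat $s'\in(\frac1p,s)$.

\smallskip\noindent{\it Step 1. Existence and continuous dependence.}
Choose $\delta>0$ so small that every $\eta$ in
$D\triangleq\{\|\eta\|_{B^{s+1}}\le\delta\}$ satisfies $\|\eta_x\|_{L^\infty}\le\frac12$
and $\|\eta_xf\|_{B^s}\le\frac12\|f\|_{B^s}$ for all $f$. Since
$f/q_x=\sum_{k\ge0}(-\eta_x)^kf$, condition (\ref{D}) holds with $C_0=2$.

By Lemma \ref{lip} and Picard's theorem, there is $T>0$ such that for all data in the
ball of radius $R$, (\ref{ode}) has a solution $Z\in C^1([0,T];Y)$ with
$\|Z(t)-Z(0)\|_Y\le\delta$, and $Z$ depends continuously on the data. In particular
$\eta(t)\in D$. Define
\[
m\triangleq P(\eta,\mu),\qquad n\triangleq P(\eta,\nu).
\]
By Lemma \ref{change}, $m$ and $n$ are bounded in $B^s$, and are continuous functions
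of $(t,m_0,n_0)$ with values in $B^{s'}\hookrightarrow C_b$. As $[0,T]$ is compact, they
depend continuously on the data in $C([0,T];B^{s'})$. Lemma \ref{equiv} gives first
$q_t=A=a\circ q$, and then the equations in (\ref{sys}). The initial condition holds
because $\eta(0)=0$.

\smallskip\noindent{\it Step 2. The time derivative.}
By Proposition \ref{facts} (1) and (2), the right-hand side of
\[
m_t=-(am)_x+wm-bu_x
\]
is a sum of bounded linear and trilinear expressions in $(m,n)\in B^\sigma\times B^\sigma$
with values in $B^{\sigma-1}$, for both $\sigma=s'$ and $\sigma=s$. The first choice
shows that $m$ lies in $C^1([0,T];B^{s'-1})$ and depends continuously on the data in
that space. The second shows that $m_t$ is bounded in $B^{s-1}$. For $r=\infty$,
integrating each block $\Delta_jm_t$ in time then gives
$m\in\mathrm{Lip}([0,T];B^{s-1})$. Thus $m\in E^s_{p,r}(T)$, and the same argument
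applies to $n$.

\smallskip\noindent{\it Step 3. Uniqueness.}
We have $E^s_{p,r}(T)\subset C([0,T];B^{s'})\subset C([0,T];C_b)$, using interpolation
if $r=\infty$. So let $(m,n)$ be any bounded continuous solution. By (\ref{K}), $a$ and
$a_x$ are bounded and continuous. The flow defined by $q_t=a\circ q$, $q(0,x)=x$ is
therefore of class $C^1$, with $q_x=\exp\int_0^ta_x\circ q\,d\tau$, and Lemma
\ref{equiv} applies. Since $Z$ and the functions in (\ref{dict}) are continuous in
$(t,x)$, we obtain
\[
Z(t)=Z(0)+\int_0^tF(Z(\tau))\,d\tau
\]
at every $x$. The first component may be differentiated in $x$ under the integral,
since $A_x=(a_x\circ q)q_x$ is continuous. As $F(Z)$ is bounded in $Y_0$, the curve $Z$
is Lipschitz in $Y_0$. Hence $F(Z)$ is continuous in $Y_0$, and $Z$ solves (\ref{ode})
in $Y_0$. By Lemma \ref{lip} there is only one such $Z$, and it determines
$m=(\mu/q_x)\circ q^{-1}$ and $n=(\nu/q_x)\circ q^{-1}$.
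\end{proof}

\begin{remark}
For $p=r=2$ we get well-posedness in $H^s\times H^s$ for every $s>\frac12$. This
includes $s=\frac32$, for which \cite{YQY} uses Kato's semigroup theory.
\end{remark}

\section{Blow-up}

Let $T^*$ be the maximal existence time of the solution given by Theorem \ref{main}.
By Step 3 of its proof, the corresponding $Z$ solves (\ref{ode}) in $Y_0$ on all of
$[0,T^*)$. In this section we also use the Moser estimates \cite[Section 2.8]{BCD}: for
$\sigma>0$ and smooth $H$ with $H(0)=0$,
\begin{equation}\label{moser}
\begin{split}
\|fg\|_{B^\sigma}&\le C\big(\|f\|_{L^\infty}\|g\|_{B^\sigma}+\|f\|_{B^\sigma}\|g\|_{L^\infty}\big),\\
\|H(f)\|_{B^\sigma}&\le C(H,\|f\|_{L^\infty})\|f\|_{B^\sigma}.
\end{split}
\end{equation}

\begin{theorem}\label{crit}
Let $\kappa(t)\triangleq\sup_{x\in\R}\max(|w|-a_x,0)$. If $T^*<\infty$, then
$\int_0^{T^*}\kappa(t)\,dt=\infty$.
\end{theorem}

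\begin{proof}
{\it Step 1.} We claim that data in $B^s\times B^s$ with
$\|m_0\|_{L^\infty}+\|n_0\|_{L^\infty}\le M$ have lifespan at least some
$\tau=\tau(M)>0$. By Picard's theorem, (\ref{ode}) has a solution in $Y_0$ on such an
interval $[0,\tau]$, with $\|Z(t)-Z(0)\|_{Y_0}\le\frac12$. Applying (\ref{moser}) with
$\sigma=s$ and $\sigma=s+1$ to the exponentials and products that define $F$, we get
$\|F(Z)\|_Y\le C(M)\|Z\|_Y$ as long as this solution lies in $Y$. By Gronwall's
inequality it is a solution in $Y$ on all of $[0,\tau]$. Since $|\eta_x|\le\frac12$,
(\ref{moser}) also bounds $1/q_x-1$ in $B^s$, so $D=\eta([0,\tau])$ satisfies
(\ref{D}). Steps 1 and 2 of the proof of Theorem \ref{main} now give the claim.

{\it Step 2.} From $\mu_t=(f_1\circ q)q_x$ and $q_{xt}=(a_x\circ q)q_x$ we obtain
\[
(m\circ q)_t=\big((w-a_x)m-bu_x\big)\circ q.
\]
Since $\|u_x\|_{L^\infty}\le\|m\|_{L^\infty}$, Gronwall's inequality yields
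\[
\|m(t)\|_{L^\infty}\le\|m_0\|_{L^\infty}\exp\int_0^t(\kappa+|b|),
\]
and likewise for $n$. If $T^*$ and $\int_0^{T^*}\kappa$ were both finite, $m$ and $n$
would stay bounded. Step 1, applied at a time close to $T^*$, would then continue the
solution past $T^*$.
\end{proof}

\begin{remark}
Since $\kappa\le2\|m\|_{L^\infty}\|n\|_{L^\infty}$, a finite $T^*$ forces
$\int_0^{T^*}\|m\|_{L^\infty}\|n\|_{L^\infty}\,dt=\infty$. It also forces
\[
\liminf_{t\to T^*}\inf_{x\in\R}(u_xn+v_xm)=-\infty\quad\text{or}\quad
\limsup_{t\to T^*}\|uv_x-u_xv\|_{L^\infty}=\infty.
\]
Conversely, neither can occur while $m$ and $n$ stay bounded in $B^s$. These are
Theorems 4.1 and 4.2 of \cite{YQY}, here for all $b$ and all indices in (\ref{range}).
A related criterion in Besov spaces is given in \cite{ZY}.
\end{remark}

We finish with a sufficient condition for blow-up.

\begin{theorem}\label{blow}
Let $b=0$ and $m_0,n_0\ge0$. Assume that $\|u(t)\|_{L^\infty},\|v(t)\|_{L^\infty}\le L(t)$
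for $t<T^*$, where $L$ is continuous on $[0,\infty)$. Fix $x_0\in\R$, and put
$M_0\triangleq(u_xn+v_xm)(0,x_0)$, $N_0\triangleq(m_0+n_0)(x_0)$ and
\[
g(t)\triangleq1+\tfrac12M_0t+2N_0\int_0^t(t-\tau)L(\tau)^3\,e^{\int_0^\tau L^2}\,d\tau.
\]
If $g(t_1)\le0$ for some $t_1>0$, then $T^*\le t_1$.
\end{theorem}

\begin{proof}
Since $\mu_t=W\mu$ and $\nu_t=-W\nu$, the functions $\mu,\nu,U_\pm,V_\pm$ are
nonnegative. Also $U_++U_-\le2L$ and $V_++V_-\le2L$, so $|A|,|W|\le L^2$. From
\[
\partial_tU_\pm=\pm AU_\pm+e^{\pm\eta}K_\pm\big(e^{\mp\eta}(W\mp A)\mu\big)
\]
we get $|\partial_tU_\pm|\le3L^2U_\pm$, and similarly $|\partial_tV_\pm|\le3L^2V_\pm$.
Differentiating
\[
q_{xt}=(a_x\circ q)q_x=\tfrac14\big[(U_+-U_-)\nu+(V_+-V_-)\mu\big]
\]
in time gives $q_{xtt}\le2L^3(\mu+\nu)\le2N_0L^3e^{\int_0^tL^2}$ at $x_0$. Integrating
twice, we find $0<q_x(t,x_0)\le g(t)$ for all $t<T^*$.
\end{proof}

\begin{remark}
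If $L^2\le Ce^{Ct}$ and $4L^3\le Ce^{Ct}$, then
$g(t)\le1+\frac12M_0t+\frac12N_0t\,(e^{e^{Ct}-1}-1)$. Condition (4.30) of \cite{YQY}
makes this negative at the time specified there. We thus recover
\cite[Theorem 4.3]{YQY}, provided its constant $C$ is enlarged to absorb powers of the
bound on $u$ and $v$, as happens in the proof given there.
\end{remark}

\end{document}
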